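\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\DeclareMathOperator*{\res}{res}
\newcommand{\CC}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\mathrm d}
\newcommand{\fine}{\hfill\qedsymbol}

\numberwithin{equation}{section}

\begin{document}

\title[Averages of Goldbach representations]{A short proof of the explicit formula \\ for averages of Goldbach representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\bigskip
{\bf Abstract.} We give a short proof of the explicit formula of Br\"udern, Kaczorowski and Perelli for the Ces\`aro-Riesz means of Goldbach representations, for all orders $k>0$ and with absolute convergence of all the series in it. We deduce it from the classical explicit formula in one variable. The convergence problems are settled by Euler's beta integral, Cauchy's inequality and the binomial theorem.

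\vskip1cm
\section{Introduction}

\smallskip
The explicit formula for $\psi(x)$ writes a sum of the von Mangoldt function $\Lambda$ as a sum of residues. It is natural to ask for the same when $\Lambda(n)$ is replaced by
\[
R(n)=\sum_{m+m'=n}\Lambda(m)\Lambda(m').
\]
Assuming the Riemann Hypothesis, Fujii \cite{Fuj} found the zeros of $\zeta(s)$ in the second term of the mean value of $R(n)$, and his error term was reduced by Bhowmik \& Schlage-Puchta \cite{BS} and Languasco \& Zaccagnini \cite{LZ1}. In \cite{LZ2} the latter authors studied the Ces\`aro-Riesz means
\begin{equation}
\label{1-1}
G_k(N)=\frac{1}{\Gamma(k+1)}\sum_{n<N}R(n)\Big(1-\frac nN\Big)^k .
\end{equation}
For $k>1$ they obtained an asymptotic formula whose third term is
\begin{equation}
\label{1-2}
\sum_\rho\sum_{\rho'}\frac{\Gamma(\rho)\Gamma(\rho')}{\Gamma(\rho+\rho'+k+1)}N^{\rho+\rho'};
\end{equation}
see Goldston \& Yang \cite{GY} for a conditional result when $k=1$. Throughout, $\rho=\beta+i\gamma$ and $\rho'=\beta'+i\gamma'$ range over the non-trivial zeros of $\zeta(s)$, counted with multiplicity, and we put $s=\sigma+it$ and $w=u+iv$.

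\smallskip
An exact and unconditional formula, valid for every $k>0$, is due to Br\"udern, Kaczorowski \& Perelli \cite{BKP}. To state it, let
\[
\Phi(s)=-\frac{\zeta'}{\zeta}(s)\Gamma(s),\qquad c=\frac{\zeta'}{\zeta}(0),
\]
and for $u>0$ define
\begin{equation}
\label{1-3}
T_N(w)=\frac1{2\pi i}\int_{(-1/2)}\frac{\Phi(s)N^s}{\Gamma(s+w+1)}\,\dd s,\qquad
Z_N(w)=\sum_\rho\frac{\Gamma(\rho)N^\rho}{\Gamma(\rho+w+1)}.
\end{equation}
We shall see that both functions continue analytically to $\CC$, which gives a meaning to the terms of the series
\begin{align}
\label{1-4}
\Sigma_\Gamma(N,k)&=\sum_{\nu=1}^\infty\res_{s=-\nu}\frac{\Phi(s)N^s}{\Gamma(s+k+1)},\\
\label{1-5}
\Sigma_Z(N,k)&=\sum_{\nu=1}^\infty\res_{s=-\nu}\Phi(s)Z_N(s+k)N^s,\\
\label{1-6}
\Sigma_T(N,k)&=\sum_{\nu=1}^\infty\res_{s=-\nu}\Phi(s)T_N(s+k)N^s.
\end{align}
The aim of this note is a simple proof of the main result of \cite{BKP}, which reads as follows.

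\medskip
{\bf Theorem} (Br\"udern, Kaczorowski \& Perelli){\bf.} {\sl For every integer $N\geq4$ and every real $k>0$ one has
\[
\begin{split}
G_k(N)&=\frac{N^2}{\Gamma(k+3)}-2NZ_N(k+1)+\sum_\rho\Gamma(\rho)Z_N(\rho+k)N^\rho-\frac{2cN}{\Gamma(k+2)}\\
&\quad+2cZ_N(k)+NT_N(k+1)+\frac{c^2}{\Gamma(k+1)}-\sum_\rho\Gamma(\rho)T_N(\rho+k)N^\rho\\
&\quad-cT_N(k)+N\Sigma_\Gamma(N,k+1)-\Sigma_Z(N,k)-c\Sigma_\Gamma(N,k)+\Sigma_T(N,k).
\end{split}
\]
The series over $\rho$ and the series \eqref{1-4}, \eqref{1-5} and \eqref{1-6} all converge absolutely.}

\medskip
Let us compare the two proofs. In \cite{BKP}, $G_k(N)$ is written as a double Mellin integral and both lines of integration are moved. This is done with the help of bounds for $T_N(w)$ and $Z_N(w)$ in the whole plane, which take up most of that paper. The integral $T_N(w)$ is split into five parts by the functional equation and Hadamard products, each part is evaluated, in three cases through a differential equation in $N$, and the resulting expression is then continued and estimated term by term.

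\smallskip
We need neither the double integral, nor this evaluation, nor these bounds. Since $G_k(N)$ is a finite linear combination of Riesz means of $\Lambda$, the explicit formula in one variable already expands it into an absolutely convergent series of residues. That series involves the difference $T_N-Z_N$, and the only task left is to separate the two functions. For this it is enough, at each family of poles, to control one of them, and we may choose which. At the non-trivial zeros we choose $Z_N$, and at the negative integers we choose $T_N$. Both choices lead to a symmetric double series. The first is \eqref{1-2}, which the beta integral turns into a scalar product in $L^2(0,1)$. The second is dominated by a binomial series. The two mixed sums, which pair the zeros with the negative integers, then converge by subtraction. Along the way we find that $T_N(k)=\Sigma_\Gamma(N,k)$, so that two pairs of terms in the formula coincide.

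\smallskip
Several ingredients come from earlier work. The identities \eqref{2-4} and \eqref{3-1} are in \cite{BKP}, as is the use of \eqref{2-4} to carry the continuation over from $T_N$ to $Z_N$. Formula \eqref{2-2} is of classical type; for $w=1$ it is Theorem 28 of Ingham \cite{Ing}. Closest to our first step is Cantarini \cite{Can}, who treats $k=0$ by inserting explicit formulae in one variable into a finite sum, and remarks in his Section 4 that in principle this can be done for $k>0$. His formulae have a different shape and involve incomplete beta functions. Cantarini, Gambini \& Zaccagnini \cite{CGZ} view such averages as convolution integrals, and take the Goldbach formula itself from \cite{BKP}. Finally, the mean square of a sum over the zeros is estimated in Subsection 2.4 in the manner of Cram\'er \cite{Cra}, and mean squares also control the error terms in \cite{BS} and \cite{GY}. No result of these papers is assumed below.

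\bigskip
\section{The auxiliary functions}

\smallskip
{\bf 2.1. Three propositions.} From now on $N$ and $k$ are as in the theorem. For $x\geq1$ let
\[
\psi_x(w)=\frac1{\Gamma(w+1)}\sum_{n<x}\Lambda(n)\Big(1-\frac nx\Big)^w,
\]
which is an entire function of $w$. The poles of $\Phi(s)$ are at $1$, at the zeros $\rho$, at $0$ and at the negative integers. Given an entire function $f$ of the variable $s$, we write $\cR_x[f]$ for the sum of all the residues of $\Phi(s)f(s)x^s$, that is
\begin{equation}
\label{2-1}
\cR_x[f]=xf(1)-\sum_\rho\Gamma(\rho)f(\rho)x^\rho-cf(0)+\sum_{\nu=1}^\infty\res_{s=-\nu}\Phi(s)f(s)x^s.
\end{equation}
We say that $\cR_x[f]$ converges absolutely if both series in \eqref{2-1} do.

\medskip
{\bf Proposition 1.} {\sl For $x\geq1$ and $u>0$ we have
\begin{equation}
\label{2-2}
\psi_x(w)=\cR_x\Big[\frac1{\Gamma(s+w+1)}\Big],
\end{equation}
with absolute convergence. Moreover, $T_N(w)$ and $Z_N(w)$ extend to entire functions, and for all $w\in\CC$
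\begin{equation}
\label{2-3}
T_N(w)=\sum_{\nu=1}^\infty\res_{s=-\nu}\frac{\Phi(s)N^s}{\Gamma(s+w+1)},
\end{equation}
\begin{equation}
\label{2-4}
\psi_N(w)=\frac N{\Gamma(w+2)}-Z_N(w)-\frac c{\Gamma(w+1)}+T_N(w).
\end{equation}}

\medskip
{\bf Proposition 2.} {\sl Let $\Theta\leq1$ be the supremum of the real parts of the zeros $\rho$. Then}
\[
\sum_\rho\big|\Gamma(\rho)Z_N(\rho+k)N^\rho\big|\ll_kN^{2\Theta}.
\]

\medskip
{\bf Proposition 3.} {\sl The series $\Sigma_T(N,k)$ converges absolutely.}

\medskip
{\bf 2.2. Standard estimates.} Let $\cD$ be the set of $s$ with $|s+\nu|\geq1/4$ for all integers $\nu\geq0$. It contains the zeros $\rho$ and the circles $C_\nu$ given by $|s+\nu|=1/4$, $\nu\geq1$. We use the following textbook facts.

\smallskip
\noindent
(a) For $m\geq1$ there are $O(\log2m)$ zeros $\rho$ with $m-1\leq|\gamma|<m$.

\noindent
(b) For every integer $M\geq2$ there is $H_M\in[M,M+1]$ such that $\frac{\zeta'}{\zeta}(\sigma\pm iH_M)\ll\log^2M$ uniformly for $-1\leq\sigma\leq2$.

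\noindent
(c) If $s\in\cD$ and $\sigma\leq-1/2$, then $\frac{\zeta'}{\zeta}(s)\ll\log(|s|+2)$.

\noindent
(d) If $s\in\cD$ and $w$ lies in a fixed compact subset of $\CC$, then $\Gamma(s)/\Gamma(s+w+1)\ll|s|^{-u-1}$.

\smallskip
For (a) and (b) see Chapters 15 and 17 of Davenport \cite{Dav}. The bound (c) is read off from the functional equation
\[
\frac{\zeta'}{\zeta}(s)=\log2\pi+\frac\pi2\cot\frac{\pi s}2-\frac{\Gamma'}{\Gamma}(1-s)-\frac{\zeta'}{\zeta}(1-s).
\]
The bound (d) is trivial for bounded $s$. For large $|s|$ it follows from Stirling's formula, directly if $\sigma\geq0$, and through the reflection formula
\[
\frac{\Gamma(s)}{\Gamma(s+w+1)}=-\frac{\sin\pi(s+w)}{\sin\pi s}\,\frac{\Gamma(-s-w)}{\Gamma(1-s)}
\]
if $\sigma<0$, the quotient of sines being bounded. By (a), (c) and (d), the integral and the series in \eqref{1-3} converge absolutely for $u>0$.

\medskip
{\bf 2.3. Proof of Proposition 1.} Let $x\geq1$. Integration over $C_\nu$, together with (c) and (d), gives
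\begin{equation}
\label{2-5}
\res_{s=-\nu}\frac{\Phi(s)x^s}{\Gamma(s+w+1)}\ll x^{1/4-\nu}\,\nu^{-u-1}\log2\nu,
\end{equation}
uniformly for $w$ in any compact subset of $\CC$. Suppose now that $u>0$. Then \eqref{2-5}, (a) and (d) show that the right hand side of \eqref{2-2} converges absolutely.

\smallskip
For $\alpha=2$ and for $\alpha=-1/2$ consider
\[
I_\alpha=\frac1{2\pi i}\int_{(\alpha)}\frac{\Phi(s)x^s}{\Gamma(s+w+1)}\,\dd s,
\]
and apply the residue theorem to the rectangle with vertices $\alpha\pm iH_M$ and $-M-1/2\pm iH_M$. Its upper, lower and left sides have length $O(M)$, and by (b), (c) and (d) the integrand is $O(x^2M^{-u-1}\log^2M)$ on them. On letting $M\to\infty$ we see that $I_\alpha$ is the sum of the residues in $\sigma<\alpha$. For $\alpha=-1/2$ and $x=N$ this is \eqref{2-3}. For $\alpha=2$ it is \eqref{2-2}, because $I_2=\psi_x(w)$. Indeed, Mellin inversion of the beta integral gives
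\[
\frac1{2\pi i}\int_{(2)}\frac{\Gamma(s)y^{-s}}{\Gamma(s+w+1)}\,\dd s=
\begin{cases}
(1-y)^w/\Gamma(w+1)&\text{if }0<y<1,\\
0&\text{if }y\geq1,
\end{cases}
\]
and by (d) we may take $y=n/x$, multiply by $\Lambda(n)$ and sum under the integral sign. In view of \eqref{2-1}, the identities \eqref{2-2} and \eqref{2-3} imply \eqref{2-4}, so far for $u>0$.

\smallskip
Since $N>1$, the bound \eqref{2-5} shows that the series of entire functions in \eqref{2-3} converges uniformly on every compact subset of $\CC$. Thus \eqref{2-3} continues $T_N(w)$ to an entire function, and \eqref{2-4} then does the same for $Z_N(w)$. \fine

\medskip
{\bf 2.4. Proof of Proposition 2.} In this subsection the implied constants depend only on $k$. Put $\kappa=(k+1)/2$. Let $a=(a_\rho)$ and $b=(b_\rho)$ be finitely supported families of complex numbers of modulus at most $1$, and for $0<y<1$ write
\[
F_a(y)=\sum_\rho a_\rho\frac{\Gamma(\rho)}{\Gamma(\rho+\kappa)}\,y^{\rho+\kappa-1}.
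\]
Euler's beta integral yields
\begin{equation}
\label{2-6}
\sum_\rho\sum_{\rho'}a_\rho b_{\rho'}\frac{\Gamma(\rho)\Gamma(\rho')}{\Gamma(\rho+\rho'+k+1)}=\int_0^1F_a(y)F_b(1-y)\,\dd y.
\end{equation}
By (d) we have $\Gamma(\rho)/\Gamma(\rho+\kappa)\ll|\rho|^{-\kappa}$. Hence, on expanding the square and integrating,
\[
\int_0^1|F_a(y)|^2\,\dd y\ll\sum_\rho\sum_{\rho'}\frac{|\rho\rho'|^{-\kappa}}{|\rho+\overline{\rho'}+k|}.
\]
For integers $m,n\geq1$ we collect the terms with $m-1\leq|\gamma|<m$ and $n-1\leq|\gamma'|<n$. In these terms $|\rho\rho'|\gg mn$ and
\[
|\rho+\overline{\rho'}+k|\geq\max(k,|\gamma-\gamma'|)\gg1+|m-n|.
\]
By (a) their number is $O((mn)^\delta)$, where we choose $\delta=k/4$. As $\kappa=1/2+2\delta$, it follows by symmetry that
\[
\int_0^1|F_a(y)|^2\,\dd y\ll\sum_{m=1}^\infty\sum_{n=m}^\infty\frac{(mn)^{-1/2-\delta}}{1+n-m}\leq\sum_{m=1}^\infty\sum_{h=1}^\infty\frac1{(mh)^{1+\delta}}\ll1.
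\]
Here we put $h=1+n-m$ and used $n^{1/2+\delta}\geq m^{1/2}h^\delta$. The same bound holds for $F_b$. By the Cauchy-Schwarz inequality, the sum in \eqref{2-6} is therefore $O(1)$, uniformly in $a$ and $b$.

\smallskip
Now take $b_{\rho'}=N^{\rho'-\Theta}$ for $|\gamma'|\leq V$ and $b_{\rho'}=0$ otherwise, and let $V\to\infty$. Only finitely many $\rho$ occur, and for each of them the series \eqref{1-3} for $Z_N(\rho+k)$ converges. We obtain
\[
\sum_\rho a_\rho\Gamma(\rho)Z_N(\rho+k)\ll N^\Theta.
\]
On any finite set of zeros we may choose the $a_\rho$ of modulus $1$ so as to make every term non-negative. Hence $\sum_\rho|\Gamma(\rho)Z_N(\rho+k)|\ll N^\Theta$, and it remains to note that $|N^\rho|\leq N^\Theta$. \fine

\medskip
{\bf 2.5. Proof of Proposition 3.} Here the implied constants may depend on $N$ and $k$. We insert \eqref{2-3} into \eqref{1-6} and write the residues as integrals. It then suffices to show that
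\begin{equation}
\label{2-7}
\sum_{\mu=1}^\infty\sum_{\nu=1}^\infty\int_{C_\mu}\int_{C_\nu}\Big|\frac{\Phi(s)\Phi(w)N^{s+w}}{\Gamma(s+w+k+1)}\Big|\,|\dd w|\,|\dd s|
\end{equation}
is finite. We use the recurrence
\[
\Gamma(z)=(z-1)(z-2)\cdots(z-n)\,\Gamma(z-n)
\]
twice. With $|z|=1/4$ and $n=\mu$ it shows that $\Gamma(s)\ll1/(\mu-1)!$ on $C_\mu$. By (c) we thus have $\Phi(s)\ll\mu^2/\mu!$ on $C_\mu$, and likewise $\Phi(w)\ll\nu^2/\nu!$ on $C_\nu$. Next let $n=\mu+\nu$ and fix an integer $A\geq k+2$. In \eqref{2-7} we have $s+w+k+1=z-n$ with $|z|\leq A$, whence
\[
\frac1{\Gamma(s+w+k+1)}\ll(A+1)(A+2)\cdots(A+n)\ll n^A\,n!.
\]
Consequently, \eqref{2-7} is
\[
\ll\sum_{n=2}^\infty\frac{n^{A+4}}{N^n}\sum_{\mu+\nu=n}\frac{n!}{\mu!\,\nu!}\leq\sum_{n=2}^\infty n^{A+4}\Big(\frac2N\Big)^n,
\]
and the last series converges because $N>2$. \fine

\bigskip
\section{Proof of the theorem}

\smallskip
{\bf 3.1. Reduction to one variable.} Since $1-\frac{m+n}N=\big(1-\frac mN\big)\big(1-\frac n{N-m}\big)$, the definition \eqref{1-1} may be written as
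\begin{equation}
\label{3-1}
G_k(N)=\sum_{m<N}\Lambda(m)\Big(1-\frac mN\Big)^k\psi_{N-m}(k).
\end{equation}
As $N$ is an integer, we have $N-m\geq1$ in each term. Hence \eqref{2-2} applies, and in view of $(N-m)^s=(1-m/N)^sN^s$ it gives
\[
\psi_{N-m}(k)=\cR_N\Big[\frac{(1-m/N)^s}{\Gamma(s+k+1)}\Big].
\]
We substitute this into the finite sum \eqref{3-1} and find that
\begin{equation}
\label{3-2}
G_k(N)=\cR_N\big[\psi_N(s+k)\big],
\end{equation}
with absolute convergence.

\medskip
{\bf 3.2. Separating the series.} By \eqref{2-4},
\begin{equation}
\label{3-3}
\psi_N(s+k)=\frac N{\Gamma(s+k+2)}-Z_N(s+k)-\frac c{\Gamma(s+k+1)}+T_N(s+k).
\end{equation}
We know that $\cR_N[f]$ converges absolutely when $f$ is the left hand side of \eqref{3-3}. By Proposition 1 with $w=k+1$ and $w=k$, the same is true when $f$ is the first or the third term on the right. Therefore
\[
\cR_N\big[T_N(s+k)-Z_N(s+k)\big]
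\]
converges absolutely. Now the series over $\rho$ in \eqref{2-1} converges absolutely for $f(s)=Z_N(s+k)$ by Proposition 2, and hence also for $f(s)=T_N(s+k)$. The series over $\nu$ converges absolutely for $f(s)=T_N(s+k)$ by Proposition 3, and hence also for $f(s)=Z_N(s+k)$. This proves all the assertions on convergence in the theorem, and allows us to apply $\cR_N$ to \eqref{3-3} term by term.

\medskip
{\bf 3.3. Collecting the residues.} By \eqref{2-1} and the definitions \eqref{1-3}--\eqref{1-6}, the four terms on the right of \eqref{3-3} contribute to \eqref{3-2}, in this order,
\begin{gather*}
\frac{N^2}{\Gamma(k+3)}-NZ_N(k+1)-\frac{cN}{\Gamma(k+2)}+N\Sigma_\Gamma(N,k+1),\\
-NZ_N(k+1)+\sum_\rho\Gamma(\rho)Z_N(\rho+k)N^\rho+cZ_N(k)-\Sigma_Z(N,k),\\
-\frac{cN}{\Gamma(k+2)}+cZ_N(k)+\frac{c^2}{\Gamma(k+1)}-c\Sigma_\Gamma(N,k),\\
NT_N(k+1)-\sum_\rho\Gamma(\rho)T_N(\rho+k)N^\rho-cT_N(k)+\Sigma_T(N,k).
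\end{gather*}
These four lines add up to the formula in the theorem. \fine

\bigskip
\end{document}
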